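\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\dG}{\check G}
\newcommand{\dg}{\check{\mathfrak g}}
\newcommand{\dt}{\check{\mathfrak t}}
\newcommand{\sotimes}{\overset{!}{\otimes}}
\DeclareMathOperator{\SO}{SO}
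\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\title{Relative Langlands Duality for $\SO_{2n}\times\Sp_{2n}$\\ by a Character Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Mezer's theorem that spherical modules over the loop Weyl algebra of $\CC_+^{2n}\otimes\CC_-^{2n}$ are equivalent, compatibly with the Hecke actions, to sheared $\SO_{2n}\times\SO_{2n+1}$-equivariant perfect complexes on $T^*\SO_{2n+1}$. We read off the graded character of the endomorphism algebra of the basic object from the stalks of IC sheaves, and show that this character forces the multiplication. The argument needs no fusion, purity, localization or slices.
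\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The topic of this paper}
Let $n\geq1$, $\cK=\CC((t))$ and $\cO=\CC[[t]]$. Let $V'$ be an orthogonal and $V$ a symplectic vector space, both of dimension $2n$. Put
\[
M=V'\otimes V,\qquad G_1=\SO(V'),\qquad G_2=\Sp(V),\qquad G=G_1\times G_2 .
\]
The dual groups are $\dG_1=\SO(U')\subset\dG_2=\SO(U)$, where $\dim U'=2n$ and $U=U'\oplus\CC$.

We begin with the spectral category. Put $S_i=\Sym(\dg_i[-2])$ and $S=S_1\otimes S_2$. Let $\cH_i$ and $\cH$ be the monoidal dg-categories of $\dG_i$-equivariant $S_i$-modules and of $\dG$-equivariant $S$-modules. Let
\[
\sB=\CC[\dG_2]\otimes S_2
\]
be the algebra of functions on $T^*\dG_2$, with the fiberwise linear functions placed in degree $2$. The group $\dG_2$ acts by left translations and $\dG_1$ by right translations. Each $\xi\in\dg$ thus acts on $\CC[\dG_2]$ by a vector field $v_\xi$, and the moment map $\beta:S\to\sB$ sends $\xi$ to the symbol of $v_\xi$. On $S_2$ it is the inclusion of the second factor. In the left trivialization it is dual to $(g,\zeta)\mapsto(-\zeta|_{\dg_1},\mathrm{Ad}_g\zeta)$. The spectral category $D^{[]}_{\mathrm{perf},\dG}(T^*\dG_2)$ consists of the perfect $\dG$-equivariant $\sB$-modules. The compact objects $\cH^c$ act on it through $\beta$.

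For the geometric category, let $\cW$ be the completed Weyl algebra of $M_\cK$, and let
\[
\cC=\cW\text{-mod}^{G_\cO,\mathrm{lc}}
\]
be the category of $G_\cO$-equivariant objects which are compact in the renormalized category $\cW$-mod of discrete modules. It contains the basic object $E_0=\cW/\cW M_\cO$. The Weil representation and the derived Satake equivalence make $\cH^c$ act on $\cC$.

\begin{theorem}[Mezer \cite{M}]\label{thm:main}
There is an equivalence
\[
\Phi:\cW\text{\rm-mod}^{\SO_{2n,\cO}\times\Sp_{2n,\cO},\mathrm{lc}}\xrightarrow{\ \sim\ }
D^{[]}_{\mathrm{perf},\SO_{2n}\times\SO_{2n+1}}(T^*\SO_{2n+1})
\]
which takes $E_0$ to the structure sheaf and is compatible with the actions of
$\cH^c=D^{[]}_{\mathrm{perf},\SO_{2n}}(\mathfrak{so}_{2n}^*)\otimes D^{[]}_{\mathrm{perf},\SO_{2n+1}}(\mathfrak{so}_{2n+1}^*)$.
\end{theorem}

\begin{remark}\label{rem:compat}
The derived Satake equivalence comes from a formality statement, so its monoidal dg-structure involves a choice. For every choice we obtain isomorphisms $\Phi(\cF*X)\cong\cF\otimes_S\Phi(X)$, functorial in $\cF\in\cH^c$ and $X\in\cC$. Moreover, $\Phi$ is an equivalence of module dg-categories, with all higher coherences, once the monoidal structure on the Satake functor of $\SO_{2n}$ is suitably chosen. This changes neither the functor nor its monoidal structure on $\Rep(\dG_1)$.
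\end{remark}

\subsection{Relative Langlands duality and earlier work}
Theorem \ref{thm:main} is a non-polarized case of the local conjecture of \cite{BZSV}. It implies that the S-dual of $G\circlearrowright M$ is $T^*\SO_{2n+1}$, as conjectured in \cite{BDFRT}. The converse duality is in \cite{BFT}. Related cases are in \cite{BFGT,BFKT,Fu}, and a general description of S-duals through Coulomb branches is in \cite{Gi}.

Like \cite{BFGT,BFT,BFKT,M}, we show that $E_0$ generates $\cC$ under the Hecke action and then identify its endomorphism algebra. In \cite{M} the second step has several parts. The Hecke actions are matched by an explicit computation and fusion. Formality comes from the purity of twistor D-modules, and the moment maps are compared through Chern classes. The isomorphism is then proved generically by localization, and extended using a pseudo-slice which is computed on both sides. We replace all of this by a character computation and its consequences, and we use no result of \cite{M}.

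Several ingredients have a history. The matching of the Hecke actions goes back to Lysenko \cite{Lys} in the $\ell$-adic setting. The relevant orbits are classified in \cite[\S3]{Fu} and \cite{M}, and our argument for this is in the spirit of Howe's lattice model \cite[Ch.~5]{MVW}. Formula \eqref{eq:monopole} is a version of the monopole formula \cite{CHZ,BFN}. Lemma \ref{lem:CT} is a form of the unramified computation in the doubling method \cite{GPSR}; we prove it directly. The use of loop rotation to produce quantum moment maps comes from \cite{BF,BFN2}.

\subsection{Outline of the proof}
Let $A$ be the cohomology of the inner endomorphism algebra of $E_0$. It is a graded $\dG$-equivariant $S$-algebra, which we must identify with $\sB$.

The space $\Ext^\bullet_{\cW}(E_0,gE_0)$ is a line for every $g\in G_\cK$. So the character of $A$ is an explicit sum over the dominant coweights $\nu$ of $G$, in which the term of $\nu$ starts in a degree $2\Delta(\nu)$. One finds that $\Delta\geq0$, with equality exactly on the branching cone of $\dG_1\subset\dG_2$. Hence $A^0$ has the character of $\CC[\dG_2]$. A constant term identity shows that $A^{\dG_2}$ has the character of $S_2$.

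The character of $A^0$ leaves no room for commutators, and this gives $A^0\cong\CC[\dG_2]$ as algebras. We obtain a map $\psi:\sB\to A$. Loop rotation makes $A^2$ act on $A^0$ by vector fields, which shows that $\psi$ respects both moment maps. It follows that $\psi$ is bijective on invariants, hence injective, hence bijective. No formality argument is needed to lift $\psi$ to the dg level, since $\sB$ is obtained from its degree zero part by extension of scalars.

\subsection{Structure of this paper}
Section \ref{sec:prelim} lists the facts that we quote. Section \ref{sec:gen} proves generation, and Section \ref{sec:char} computes the character. Section \ref{sec:zero} identifies $A^0$, and Section \ref{sec:moment} identifies $A$. Section \ref{sec:equiv} constructs $\Phi$; at that point we have both compatibilities that are checked in \cite{M}. Section \ref{sec:coh} is a formal complement which gives the precise statement of Remark \ref{rem:compat}.

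\section{Notations and preliminaries}\label{sec:prelim}
Fibers of D-modules are always $!$-fibers. A complex is \emph{even} if its odd cohomology vanishes, and its \emph{series} is then $\sum_k\dim H^{2k}\,q^k$. We write $\Gr^\nu$ for the orbit of a dominant coweight $\nu$ in an affine Grassmannian. For our groups, its dimension $2\langle\rho,\nu\rangle$ is even. We write $P_\nu(q)$ for the series of the equivariant cohomology of $\Gr^\nu$, which is that of the classifying space of the centralizer of $\nu$.

\subsection{Derived Satake}
Let $\phi(W)$ be the perverse sheaf attached to a representation $W$. We use the following facts for $G$ and for its factors.
\begin{itemize}
\item[(S1)] The category of locally compact $G_\cO$-equivariant D-modules on $\Gr_G$ is monoidally equivalent to $\cH^c$, with $\phi(W)$ corresponding to $W\otimes S$; see \cite[Theorem 5]{BF}, \cite[\S12]{AG}.
\item[(S2)] With loop rotation the same holds, with $S$ replaced by the graded enveloping algebra $U_\hbar(\dg)$, where $\deg\hbar=2$. The monoidal structure is the tensor product of equivariant bimodules satisfying $\xi m-m\xi=\hbar\,(\xi\cdot m)$ for $\xi\in\dg$. Forgetting the rotation corresponds to setting $\hbar=0$ \cite[Theorems 2, 4, 5]{BF}.
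\item[(S3)] The fiber of $\phi(W)$ at $t^\nu$ is even, with series $q^{\langle\rho,\nu\rangle}m_W^\nu(q)$ \cite{Lus,Ka}. Here
\[
m_W^\nu(q)=\CT\Bigl(x^\nu\,\chi_W(x^{-1})\prod_{\alpha>0}\frac{1-x^\alpha}{1-qx^\alpha}\Bigr)
\]
is Lusztig's $q$-analogue, $\chi_W$ is the character of $W$, the product is over the positive roots of $\dG$, and $\CT$ is the constant term in $x$. In particular $m^\nu_W(0)$ is the multiplicity in $W$ of the irreducible representation $W_\nu$.
\end{itemize}

\subsection{The geometric Weil representation}
The group $G_\cK$ acts strongly on $\cW$-mod, with a twist by the inverse square root of the determinant bundle of $M$; see \cite[\S10]{Ras}, \cite[Lemma 2.4.1]{BDFRT}. This bundle is the $2n$-th power of the product of those of $V'$ and $V$, so the twist can be removed. Put $\cX=M_\cK/M_\cO$. We use three features of the construction.
\begin{itemize}
\item[(W1)] $\cW$-mod is the category of D-modules on $\cX$, twisted by the exponential D-module along a $G_\cO$-equivariant $\GG_a$-torsor. This torsor is the quotient of the Heisenberg group by $M_\cO$; see \cite[Lemma 2.2.1]{BFT2}. The compact objects are the bounded coherent complexes on finite-dimensional subspaces, and $E_0$ is the delta module at $0$. The stabilizer of $x=\tilde x+M_\cO$ acts on the fiber of the torsor by a homomorphism $\chi_x$ to $\GG_a$. Its differential is a non-zero multiple of $\xi\mapsto\Res\langle\xi\tilde x,\tilde x\rangle$.
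\item[(W2)] An element $g\in G_\cK$ takes $E_0$ to $\cW/\cW gM_\cO$. This is the direct image of a rank one connection on the subspace $L_g=(gM_\cO+M_\cO)/M_\cO$. These modules are the fibers over $\Gr_G$ of a $G_\cO$-equivariant twisted D-module $\cE$ on $\Gr_G\times\cX$, and
$\cF*E_0=\mathrm{pr}_{2*}(\mathrm{pr}_1^!\cF\sotimes\cE)$.
\item[(W3)] The loop rotation $m(t)\mapsto s\,m(s^2t)$ preserves the symplectic form and $M_\cO$. Like the affine Lie algebra, it is generated by a normally ordered quadratic element of $\cW$. So the construction of \cite[\S10]{Ras} gives an action of $G_\cK\rtimes\GG_m$, and $E_0$ is equivariant for $G_\cO\rtimes\GG_m$.
\end{itemize}

\subsection{The endomorphism algebra}
Let $\sA\in\cH$ be the inner endomorphism algebra of $E_0$, and let $A=H^\bullet(\sA)$. This is a graded algebra with a $\dG$-action and a central homomorphism $\mu:S\to A$. For $W,W'\in\Rep(\dG)$,
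\begin{equation}\label{eq:ext}
\Ext^k_\cC(\phi(W)*E_0,\phi(W')*E_0)=\Hom_{\dG}(W,W'\otimes A^k).
\end{equation}
Both $S^{\dG}$ and $A^{\dG}=\Ext^\bullet_\cC(E_0,E_0)$ are the $G$-equivariant cohomology of a point, and convolution is linear over it. Thus
\begin{equation}\label{eq:inv}
\mu:S^{\dG}\xrightarrow{\ \sim\ }A^{\dG}.
\end{equation}

\section{Relevant orbits and a generation result}\label{sec:gen}
For a dominant coweight $a=(a_1\geq\dots\geq a_{n-1}\geq|a_n|)$ of $G_1$, put $E_a=\phi(W_a)*E_0$ and $|a|=\sum|a_i|$. The goal of this section is the following.

\begin{proposition}\label{prop:gen}
The objects $E_a$ generate $\cC$ as a triangulated category.
\end{proposition}

Call $x\in\cX$ \emph{relevant} if $\chi_x=0$. An orbit which is not relevant carries no non-zero twisted equivariant complex. On a relevant orbit, such complexes are the same as ordinary equivariant ones.

We view $w\otimes v\in M$ as the map $u\mapsto\langle u,v\rangle w$ from $V$ to $V'$. Adjoints are defined by $(xv,w)=\langle v,x^*w\rangle$. Fix a hyperbolic basis $w_{\pm1},\dots,w_{\pm n}$ of $V'$ and a basis $v_1,\dots,v_n$ of a Lagrangian in $V$. If $a_n\geq0$, put
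\[
x_a=\sum_it^{-a_i}w_i\otimes v_i,\qquad
\Lambda_a=\bigoplus_i\bigl(t^{-a_i}\cO w_i\oplus t^{a_i}\cO w_{-i}\bigr).
\]
If $a_n<0$, replace $a_n$ by $|a_n|$ and exchange $w_n$ with $w_{-n}$. By this symmetry we may assume $a_n\geq0$ in computations. Points of $\Gr_{G_1}$ are self-dual lattices in $V'_\cK$, and we take $\Gr^a$ to be the orbit of $\Lambda_a$. Let $\OO_a\subset\cX$ be the $G_\cO$-orbit of $x_a$.

\begin{lemma}\label{lem:orbits}
The relevant orbits are the $\OO_a$. Their stabilizers are connected.
\end{lemma}

\begin{proof}
The functional $\xi\mapsto\Res\langle\xi\tilde x,\tilde x\rangle$ vanishes on all of $\mathfrak g_\cO$ if and only if $\tilde x^*\tilde x$ and $\tilde x\tilde x^*$ are integral. So $x_a$ is relevant. Conversely, let $x$ be relevant. The functional then factors through the finite-dimensional space $\mathfrak g_\cO x\subset\cX$. Hence it equals $\xi\mapsto-2\Res\langle\xi\tilde x,y\rangle$ for some $y\in M_\cO$, and the functional of $\tilde x+y$ is zero. We denote this lift again by $x$, so that $x^*x$ and $xx^*$ are integral.

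Suppose that $x$ has a pole of order $k\geq1$. Choose $v\in V_\cO$ and $w'\in V'_\cO$ with $(xv,w')=t^{-k}$. Put $w=t^kxv\in V'_\cO$ and $v'=t^kx^*w'\in V_\cO$. Then
\[
\langle v,v'\rangle=(w,w')=1,\qquad xv'\in t^kV'_\cO,\qquad x^*w\in t^kV_\cO,\qquad (w,w)\in t^{2k}\cO .
\]
So $\Pi=\cO v+\cO v'$ and $\Pi'=\cO w+\cO w'$ are unimodular planes. The blocks $\Pi\to\Pi'^\perp$ and $\Pi^\perp\to\Pi'$ of $x$ are divisible by $t^k$. Deleting them keeps $x^*x$ and $xx^*$ integral, so induction applies to the block $\Pi^\perp\to\Pi'^\perp$. The block $\Pi\to\Pi'$ is $t^{-k}w\otimes v'$ modulo $M_\cO$. By Hensel's lemma, $w$ is congruent modulo $t^{2k}$ to an isotropic vector of $\Pi'$. Thus $x$ is conjugate to some $x_a$ under $\mathrm O(V')_\cO\times\Sp(V)_\cO$. It is conjugate to one under $G_\cO$ after changing the sign of $a_n$ if necessary.

The reduction modulo $t$ of an element fixing $x_a$ preserves the isotropic flags $\mathrm{span}(w_i:a_i\geq k)$ and $\mathrm{span}(v_i:a_i\geq k)$, $k\geq1$. It also preserves the perfect pairings that $x_a$ induces between their graded pieces. With $m_k=\#\{i:a_i=k\}$, we get a homomorphism from the stabilizer to
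\[
\SO_{2m_0}\times\Sp_{2m_0}\times\prod_{k\geq1}\GL_{m_k}.
\]
It has an obvious section and a pro-unipotent kernel. So the stabilizer is connected.
\end{proof}

Let $\nabla_a$ be the $*$-extension to $\Gr_{G_1}$ of the dualizing D-module of $\Gr^a$.

\begin{lemma}\label{lem:fiber}
Suppose that $|a'|\geq|a|$. The fiber of $\nabla_a*E_0$ at $x_{a'}$ is one-dimensional if $a'=a$, and zero otherwise.
\end{lemma}

\begin{proof}
By (W2), this fiber is a shift of the cohomology of a rank one connection on
\[
\{\Lambda\in\Gr^a:\ \Lambda+V'_\cO\supset x_{a'}(V_\cO)+V'_\cO=\Lambda_{a'}+V'_\cO\}.
\]
The two sides of the inclusion have lengths $|a|$ and $|a'|$ over $V'_\cO$, so it must be an equality.

Let $Y_a$ be the set of all self-dual lattices $\Lambda$ with $\Lambda+V'_\cO=\Lambda_a+V'_\cO$. By duality, such a lattice is generated by $\Lambda_a\cap V'_\cO$ and vectors $t^{-a_i}(w_i+\sum_jb_{ij}w_{-j})$. Here $b_{ij}\in t^{a_i}\cO$ is determined modulo $t^{a_i+a_j}$. Self-duality says that $b_{ij}+b_{ji}\in t^{a_i+a_j}\cO$, so we can choose $b$ skew-symmetric. The transformations
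\[
w_i\mapsto w_i+\sum_jb_{ij}w_{-j},\qquad w_{-i}\mapsto w_{-i},
\]
with $b$ skew-symmetric and $b_{ij}\in t^{a_i}\cO$, form a vector subgroup $N\subset G_{1,\cO}$ which fixes $x_a\in\cX$. We have shown that $Y_a=N\Lambda_a$. In particular $Y_a$ is an affine space contained in $\Gr^a$.

The variety in question is $\Gr^a\cap Y_{a'}$, so it is empty unless $a'=a$. In that case the connection on $Y_a$ is $N$-equivariant, with no twist because $x_a$ is relevant. So it is constant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gen}]
Let $J_a\in\cC$ be the $*$-extension of the unique irreducible twisted equivariant D-module on $\OO_a$. For $X\in\cC$, the points where $X$ has a non-zero fiber form a finite union of orbits $\OO_a$. This union is dense in the support of $X$, since a coherent D-module is generically projective over the ring of functions. So one of these orbits is open in the support. Let $j$ be its inclusion. Then $j_*j^!X$ is an iterated extension of shifts of the corresponding $J_a$. The cone of $X\to j_*j^!X$ has non-zero fibers only on the remaining orbits. By induction, $X$ lies in the triangulated category generated by the $J_a$ for which its fiber at $x_a$ is non-zero.

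Take $X=\nabla_a*E_0$. The length of $(x(V_\cO)+V'_\cO)/V'_\cO$ is lower semicontinuous in $x$. So by Lemma \ref{lem:fiber}, $\OO_a$ is open in the support of $X$. The same lemma gives a map from $X$ to a shift of $J_a$ whose cone is built from the $J_{a'}$ with $|a'|<|a|$. Since $\nabla_a$ is built from IC sheaves, induction on $|a|$ shows that every $J_a$ is built from the $E_{a'}$.
\end{proof}

\section{The character of the endomorphism algebra}\label{sec:char}

\begin{proposition}\label{prop:char}
\begin{enumerate}
\item $A$ is concentrated in even non-negative degrees.
\item $A^0\cong\CC[\dG_2]$ as representations of $\dG$.
\item $A^{\dG_2}\cong S_2$ as graded representations of $\dG_1$.
\end{enumerate}
\end{proposition}

We need two lemmas. The first holds for $G$ and for its factors.

\begin{lemma}\label{lem:strat}
Let $\cG$ be a $G_\cO$-equivariant complex on $\Gr_G$ whose fiber at each $t^\nu$ is finite-dimensional and even, with series $g_\nu(q)$. Then $H^\bullet_{G_\cO}(\Gr_G,\phi(W)\sotimes\cG)$ is even, with series
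\[
\sum_\nu q^{-\langle\rho,\nu\rangle}\,g_\nu(q)\,m_W^\nu(q)\,P_\nu(q).
\]
\end{lemma}

\begin{proof}
The stabilizer of $t^\nu$ is connected. So by (S3), the $!$-restriction of $\phi(W)\sotimes\cG$ to $\Gr^\nu$ is an iterated extension of even shifts of the dualizing complex, enumerated by $q^{\langle\rho,\nu\rangle}m_W^\nu g_\nu$. The equivariant cohomology of the dualizing complex is even, with series $q^{-2\langle\rho,\nu\rangle}P_\nu$. All connecting maps vanish by parity.
\end{proof}

\begin{lemma}\label{lem:CT}
For every dominant coweight $a$ of $G_1$,
\[
\sum_{k\geq0}q^k\,m^a_{\Sym^kU'}(q)=\prod_{i=1}^n\frac{q^{i|a_i|}}{1-q^{2i}} .
\]
\end{lemma}

\begin{proof}
For $z$ a positive power of $q$, consider the power series in $q$
\[
I_n(a;z)=\CT\Bigl(x^a\prod_{i<j}\frac{(1-x_ix_j)(1-x_i/x_j)}{(1-qx_ix_j)(1-qx_i/x_j)}\prod_i\frac1{(1-zx_i)(1-z/x_i)}\Bigr).
\]
The left-hand side is $I_n(a;q)$. Clearly $I_1(a;z)=z^{|a_1|}/(1-z^2)$. If $n>1$ then $a_1\geq0$, so $(1-z/x_1)^{-1}$ is the only factor containing negative powers of $x_1$. Taking the constant term in $x_1$ therefore amounts to putting $x_1=z$ in the other factors. For $j>1$ this cancels $(1-zx_j^{\pm1})^{-1}$ and introduces $(1-qzx_j^{\pm1})^{-1}$. Hence
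\[
I_n(a;z)=\frac{z^{a_1}}{1-z^2}\,I_{n-1}(a_2,\dots,a_n;qz),
\]
and the lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:char}]
Let $\cE_0$ be the $!$-restriction of $\cE$ to $\Gr_G\times\{0\}$. By \eqref{eq:ext}, (W2) and base change,
\[
(W\otimes A)^{\dG}=H^\bullet_{G_\cO}(\Gr_G,\phi(W)\sotimes\cE_0).
\]
Write $\nu=(a,b)$, where $b=(b_1\geq\dots\geq b_n\geq0)$ is a dominant coweight of $G_2$. The fiber of $\cE_0$ at $t^\nu$ is a line in degree
\[
\dim L_{t^\nu}=\sum_{i,j}\bigl(|a_i+b_j|+|a_i-b_j|\bigr)=2\sum_{i,j}\max(|a_i|,b_j).
\]
By Lemma \ref{lem:strat}, $(W\otimes A)^{\dG}$ is even, with series
\begin{equation}\label{eq:monopole}
\sum_\nu q^{\Delta(\nu)}\,m_W^\nu(q)\,P_\nu(q),
\end{equation}
where
\[
\Delta(\nu)=\sum_{i,j}\max(|a_i|,b_j)-\sum_{i<j}\max(|a_i|,|a_j|)-\sum_{i\leq j}\max(b_i,b_j).
\]
For $k\geq1$, put $p_k=\#\{i:|a_i|\geq k\}$ and $r_k=\#\{j:b_j\geq k\}$. In the three sums, the numbers of terms which are at least $k$ are
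\[
n(p_k+r_k)-p_kr_k,\qquad np_k-\tfrac12p_k(p_k+1),\qquad nr_k-\tfrac12r_k(r_k-1).
\]
Therefore
\[
\Delta(\nu)=\tfrac12\sum_{k\geq1}(r_k-p_k)(r_k-p_k-1)\geq0 .
\]
This proves (1).

Equality holds if and only if $p_k\leq r_k\leq p_k+1$ for all $k$, that is,
\[
b_1\geq a_1\geq b_2\geq a_2\geq\dots\geq b_n\geq|a_n| .
\]
By the classical branching rule, $W_a$ occurs once in $W_b|_{\dG_1}$ under this condition, and does not occur otherwise. The condition is invariant under duality of representations. Putting $q=0$ in \eqref{eq:monopole} and using the Peter--Weyl theorem gives (2).

For (3), take $W\in\Rep(\dG_1)$, so that only $b=0$ contributes to \eqref{eq:monopole}. We have $\Delta(a,0)=\sum_ii|a_i|$ and $P_{(a,0)}=P_a\prod_i(1-q^{2i})^{-1}$. By Lemma \ref{lem:CT}, the series is
\[
\sum_{k\geq0}q^k\sum_a m^a_{\Sym^kU'}(q)\,m_W^a(q)\,P_a(q).
\]
By Lemma \ref{lem:strat} for $G_1$, Verdier self-duality and (S1), the inner sum is the series of
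\[
\Ext^\bullet(\phi(\Sym^kU'),\phi(W))=(W\otimes\Sym^kU'\otimes S_1)^{\dG_1}.
\]
Since $\dg_2=\dg_1\oplus U'$, the total is the series of $(W\otimes S_2)^{\dG_1}$.
\end{proof}

\section{Identification of the degree zero part}\label{sec:zero}
Put $R=A^0$. For $W\in\Rep(\dG_2)$, put $F(W)=(W\otimes R)^{\dG_2}$. By Proposition \ref{prop:char}, this representation of $\dG_1$ is abstractly isomorphic to $W|_{\dG_1}$. In particular $R^{\dG_2}=\CC$.

\begin{lemma}\label{lem:monoidal}
The maps $F(W)\otimes F(W')\to F(W\otimes W')$ given by multiplication in $R$ are bijective. Thus $F$ is a monoidal functor.
\end{lemma}

\begin{proof}
By \eqref{eq:ext} and Proposition \ref{prop:char}, $\Ext^k(E_a,E_{a'})$ vanishes for $k<0$ and for $k=1$. For $k=0$ it is $\CC$ if $a=a'$ and zero otherwise. Together with Proposition \ref{prop:gen}, this shows that the finite direct sums of the $E_a$ form the heart of a bounded t-structure on $\cC$ \cite[1.3.13]{BBD}, and that this heart is semisimple.

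The object $X=\phi(W)*E_0$ satisfies $\Ext^{<0}(E_a,X)=\Ext^{<0}(X,E_a)=0$ for all $a$, so it lies in the heart. The tautological map $\phi(F(W))*E_0\to X$ is bijective on every $\Ext^0(E_a,-)$, so it is an isomorphism. By \eqref{eq:ext}, the multiplication map $F(W)\otimes R\to W\otimes R$ is bijective. Applying this twice gives $F(W)\otimes F(W')\otimes R\cong W\otimes W'\otimes R$. Now take $\dG_2$-invariants.
\end{proof}

Fix an embedding $U'\to F(U)\cong U'\oplus\CC$. It is a $\dG$-invariant matrix $T\in\Hom(U',U)\otimes R$.

\begin{lemma}\label{lem:commute}
The entries of $T$ commute with each other.
\end{lemma}

\begin{proof}
Let $n\geq2$. The commutators form a $\dG$-map
\[
\Lambda^2(U\otimes U')=(\Sym^2U\otimes\Lambda^2U')\oplus(\Lambda^2U\otimes\Sym^2U')\longrightarrow R .
\]
As a representation of $\dG_1$, $\Sym^2U=\Sym^2U'\oplus U'\oplus\CC$ has no constituent in common with $\Lambda^2U'$. Likewise $\Lambda^2U=\Lambda^2U'\oplus U'$ has none in common with $\Sym^2U'$. By Proposition \ref{prop:char}(2), the map is zero.

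Let $n=1$, so that $\dG_2=\mathrm{PGL}_2$. Consider the algebra $D=\mathrm{Mat}_2=\CC\oplus U$ in $\Rep(\dG_2)$. Let $e\in D\otimes D$ be the tensor inverse to the trace form. Both $\tr(1)$ and the image of $e$ under multiplication equal $2$. By Lemma \ref{lem:monoidal}, $F(D)$ is a four-dimensional Frobenius algebra with the same two identities, so it is separable. Its $\dG_1$-weights are $0,0,\pm1$, so it has non-zero nilpotents. Hence $F(D)\cong\mathrm{Mat}_2$, and its Frobenius form is $\tr(Q\,\cdot)$ for some diagonal matrix $Q$. The two identities read $\tr Q=\tr Q^{-1}=2$, whence $Q=1$. So $F(D)\cong D$ as Frobenius algebras.

The projector of $U\otimes U$ onto $\Lambda^2U$ is a multiple of $m^*m$, where $m$ is the traceless part of the product and $m^*$ is its adjoint. Thus the flip of $U\otimes U$ is expressed through the Frobenius algebra structure of $D$. So $F$ takes it to the flip of $F(U)\otimes F(U)$. This says exactly that the coefficients in $R$ of the elements of $F(U)$ commute.
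\end{proof}

\begin{proposition}\label{prop:zero}
There is a $\dG$-equivariant isomorphism of algebras $\CC[\dG_2]\cong R$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:monoidal}, the form on $U$ induces a non-degenerate invariant form on $F(U)$. Its restriction to $U'$ is $T^tT$. This restriction is non-degenerate and invariant, and it is symmetric by Lemma \ref{lem:commute}. After rescaling $T$ we have $T^tT=1$. This equation defines the smooth scheme of isometric embeddings $U'\to U$, which is $\dG_2$. So $T$ gives an equivariant homomorphism $\CC[\dG_2]\to R$. Its kernel is a proper $\dG_2$-stable ideal, hence zero. It is surjective by Proposition \ref{prop:char}(2).
\end{proof}

In particular $F$ is the restriction functor, which identifies the two Hecke actions on $E_0$.

\section{The moment maps}\label{sec:moment}
Since $\mu$ is central, Proposition \ref{prop:zero} and $\mu|_{S_2}$ define an equivariant homomorphism
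\[
\psi:\sB=\CC[\dG_2]\otimes S_2\to A .
\]
A $\dG_2$-equivariant $\CC[\dG_2]$-module is the tensor product of $\CC[\dG_2]$ with its invariants. So by Proposition \ref{prop:char}(3),
\begin{equation}\label{eq:mult}
\text{$\sB$ and $A$ have the same finite $\dG$-multiplicities in each degree.}
\end{equation}

\begin{lemma}\label{lem:moment}
We have $\psi\circ\beta=\mu$ on all of $S$.
\end{lemma}

\begin{proof}
Using (W3), define $A_\hbar$ in the same way as $A$, with equivariance for loop rotation added. By (S2), $\mu|_{\dg}$ lifts to a map $\mu_\hbar:\dg\to A_\hbar^2$ with
\[
[\mu_\hbar(\xi),y]=\hbar\,(\xi\cdot y)\qquad(y\in A_\hbar).
\]
Consider the Gysin sequence $\cdots\to A_\hbar^{k-2}\xrightarrow{\hbar}A_\hbar^k\to A^k\to A_\hbar^{k-1}\to\cdots$. Each isotypic component of $A_\hbar$ is bounded below. So Proposition \ref{prop:char}(1) implies that $\hbar$ is injective, that $A_\hbar/\hbar=A$, and that $A_\hbar^0=R$.

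Suppose that $\sum f_i\,\mu(\xi_i)=0$ in $A^2$, with $f_i\in R$ and $\xi_i\in\dg$. Then $\sum f_i\,\mu_\hbar(\xi_i)$ lies in $\hbar R$, so it commutes with $R$. Its commutator with $h\in R$ is $\hbar\sum f_i\,v_{\xi_i}(h)$. Therefore
\begin{equation}\label{eq:vf}
\sum f_i\,\mu(\xi_i)=0\quad\Longrightarrow\quad\sum f_i\,v_{\xi_i}=0\ \text{ as a vector field on }\dG_2 .
\end{equation}

Let $\xi_i$ be a basis of $\dg_2$. The fields $v_{\xi_i}$ trivialize the tangent bundle, so \eqref{eq:vf} shows that $\psi$ is injective in degree $2$. By \eqref{eq:mult} it is bijective there. For $\eta\in\dg_1$ we can thus write $\mu(\eta)=\sum f_i\,\mu(\xi_i)$. By \eqref{eq:vf} again, $v_\eta=\sum f_i\,v_{\xi_i}$. Passing to symbols gives $\psi(\beta(\eta))=\mu(\eta)$. On $S_2$ the claim holds by definition.
\end{proof}

\begin{proposition}\label{prop:iso}
The map $\psi$ is an isomorphism of $\dG$-equivariant graded $S$-algebras.
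\end{proposition}

\begin{proof}
By Lemma \ref{lem:moment} and \eqref{eq:inv}, $\psi$ is surjective on $\dG$-invariants. By \eqref{eq:mult} it is injective on them too. So $I=(\ker\psi)^{\dG_2}$ is a $\dG_1$-stable ideal in $\sB^{\dG_2}\cong\CC[\mathfrak{so}_{2n+1}^*]$ which contains no non-zero invariant.

Suppose that $I\neq0$. Take a non-zero finite-dimensional subrepresentation of $I$, and a basis $f_i$ which is orthonormal for an $\SO_{2n}(\mathbb R)$-invariant Hermitian form. Let $\bar f_i$ be the complex conjugate polynomial with respect to the real form $\mathfrak{so}_{2n+1}(\mathbb R)^*$. Then $\sum f_i\bar f_i$ is a non-zero invariant in $I$, a contradiction. Thus $\ker\psi=\CC[\dG_2]\otimes I=0$, and $\psi$ is bijective by \eqref{eq:mult}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{The equivalence}\label{sec:equiv}
The inner Hom from $E_0$ is a continuous functor $\Ind(\cC)\to\cH$. It is $\cH$-linear because $\cH$ is rigid, and conservative by Proposition \ref{prop:gen}. By the Barr--Beck--Lurie theorem \cite[\S4.8.5]{Lu}, it identifies the $\cH$-module category $\Ind(\cC)$ with right $\sA$-modules in $\cH$. It takes $E_0$ to $\sA$.

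Truncation gives a map of equivariant dg-algebras $\tau^{\leq0}\sA\to\sA$. Its source is $\CC[\dG_2]$, by Propositions \ref{prop:char}(1) and \ref{prop:zero}. Extension of scalars gives a map
\[
\sB=\CC[\dG_2]\otimes S_2\longrightarrow\sA
\]
of algebras in $\dG$-equivariant $S_2$-modules. On cohomology it is $\psi$, so it is a quasi-isomorphism by Proposition \ref{prop:iso}. Passing to compact objects gives the equivalence $\Phi$. It takes $E_0$ to $\sB$, and it is an equivalence of module categories over $\Rep(\dG_1)\otimes\cH_2^c$. By Lemma \ref{lem:moment}, it also matches the two homomorphisms from $S_1$ on cohomology.

\subsection{Coherence of the compatibility}\label{sec:coh}
The following proposition gives the statement of Remark \ref{rem:compat} and completes the proof.

\begin{proposition}\label{prop:coh}
There is a monoidal autoequivalence $\theta$ of $\cH_1$ such that $\Phi$ is an equivalence of $\cH^c$-module categories when $\cH_1$ acts on the spectral side through $\theta$. It is isomorphic to the identity as a functor, and it restricts to the identity monoidal functor on $\Rep(\dG_1)$.
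\end{proposition}

Let $Z$ be the $\dG_2$-invariant part of the Hochschild cochain complex of $\sB$ over $S_2$. It is a $\dG_1$-equivariant $\mathbb E_2$-algebra. By the Hochschild--Kostant--Rosenberg theorem, its cohomology consists of the invariant relative polyvector fields, with the Schouten bracket:
\[
H^\bullet(Z)=\Sym(\dg_2[-1])\otimes\sB^{\dG_2},\qquad H^2(Z)=\dg_2\oplus\Lambda^2\dg_2 .
\]
For $\eta\in\dg_1$ and $\pi\in\Lambda^2\dg_2$, contraction with $d\beta(\eta)$ gives
\begin{equation}\label{eq:schouten}
[\beta(\eta),\pi]=\pm(\ad\eta\otimes1)\pi\in\dg_2\otimes\dg_2\subset H^3(Z).
\end{equation}
We use three general facts. All maps below are $\dG_1$-equivariant.
\begin{itemize}
\item[(E1)] Structures of an $S_1$-algebra on the $S_2$-algebra $\sB$ are the same as $\mathbb E_2$-maps $S_1\to Z$ \cite[\S5.3.1]{Lu}. The resulting action on modules, viewed as a bifunctor, is tensor product over $S_1$. So it depends only on the underlying associative map.
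\item[(E2)] $S_1$ is the $\mathbb E_2$-enveloping algebra of the abelian Lie algebra $\dg_1[-1]$. So $\mathbb E_2$-maps $S_1\to Z$ are $L_\infty$-maps $\dg_1[-1]\to Z[1]$ \cite{Kn}. In a minimal model of $Z[1]$, such a map is a solution $\sum_{k\geq1}\mu_k$ of the Maurer--Cartan equation, where $\mu_k:\dg_1\to H^2(Z)$ is a homogeneous polynomial of degree $k$.
\item[(E3)] The underlying associative map is determined up to homotopy by $\mu_1$. Indeed, the operad $L_\infty$ is freely generated by sign representations in arities $k\geq2$, and these do not occur in the homology of the configuration spaces of the plane \cite{Le}. So the operad map $L_\infty\to\mathbb E_2$ given by the commutator is null-homotopic. Thus the commutator Lie algebra of an $\mathbb E_2$-algebra is functorially abelian. Now use that $S_1$ is the enveloping algebra of the abelian Lie algebra $\dg_1[-2]$.
\end{itemize}

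\begin{proof}[Proof of Proposition \ref{prop:coh}]
Let $\sB_1=\CC[\dG_1]\otimes S_1$ be the algebra whose $\dG_1\times\dG_1$-equivariant modules form $\cH_1$, as a bimodule over itself. Define $Z_1$ from $\sB_1$ as $Z$ was defined from $\sB$. The identification $\sB=(\sB_1\otimes_{S_1}\sB)^{\dG_1}$ gives an $\mathbb E_2$-map $Z_1\to Z$, through which $\beta$ factors. It embeds $H^\bullet(Z_1)$ as the subalgebra generated by $\dg_1[-1]$ and $\beta(\dg_1)$. We may therefore choose minimal models in which this map is a strict inclusion.

Let $\sum\mu_k$ describe the $S_1$-algebra structure transported from $\sA$. By Lemma \ref{lem:moment}, $\mu_1=\beta+\pi$ for a linear map $\pi:\dg_1\to\Lambda^2\dg_2$. The quadratic part of the Maurer--Cartan equation is $[\mu_1(\eta),\mu_1(\eta)]=0$. By \eqref{eq:schouten}, its vector field component says that $\pi(\eta)$ lies in the exterior square of the centralizer of $\eta$. So $\pi$ maps the common Cartan subalgebra $\dt$ to $\Lambda^2\dt$. The coefficient of $e_i\wedge e_j$ in $\pi(\eta)$ is invariant under changing the signs of both $\eta_i$ and $\eta_j$, so it does not depend on them. It also changes sign when they are exchanged, so it is zero. Hence $\pi=0$ and $\mu_1=\beta$.

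We show by induction that $\mu_k$ takes values in $H^2(Z_1)$. Write $\dg_2=\dg_1\oplus U'$. The element $-1\in\dG_1$ acts trivially on $\dg_1$ and by $-1$ on $U'$. So $\mu_k$ takes values in $H^2(Z_1)\oplus\Lambda^2U'$. For $k\geq2$, the part of degree $k+1$ of the Maurer--Cartan equation expresses $[\beta(\eta),\mu_k(\eta)]$ through the $\mu_j$ with $j<k$. So this bracket lies in $H^3(Z_1)$. By \eqref{eq:schouten}, $\ad\eta\otimes1$ kills the $\Lambda^2U'$-component of $\mu_k(\eta)$. A generic $\eta$ is invertible on $U'$, so this component is zero.

Thus our $\mathbb E_2$-map factors through $Z_1$. By (E1) for $\sB_1$, it defines a new left action of $\cH_1$ on itself which commutes with the right action. Such an action is given by a monoidal endofunctor $\theta$, and $\theta$ is the identity on $\Rep(\dG_1)$ because the action of $\Rep(\dG_1)$ is unchanged. By the construction of $Z_1\to Z$, the action transported from $\cC$ is the spectral action composed with $\theta$. Finally, since $\mu_1=\beta$, (E1) and (E3) for $Z_1$ show that $\theta$ is isomorphic to the identity as a functor.
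\end{proof}

\end{document}
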